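# Total weight choosability beyond uniform spans

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Qiu proved that every graph has a proper total weighting from two-element lists that all have the same span. We prove results in which the edge spans are arbitrary. For any graph and any two-element edge lists, all but finitely many values of a common vertex span admit a proper weighting. Arbitrary odd vertex spans with arbitrary even edge spans also admit one. For unrestricted lists, we prove the (2,2)-choosability conjecture for line graphs and the (1,3)-choosability conjecture for almost all graphs. Finally, every graph without isolated edges is (1,4)-choosable, which improves Zhu's (1,5) theorem.

## 1. Introduction

Graphs are finite and simple. A *total weighting* of $G=(V,E)$ is a map $w:V\cup E\to\mathbb R$. Put
$$\sigma(v)=w(v)+\sum_{e\ni v}w(e).$$
An edge $uv$ is a *conflict* if $\sigma(u)=\sigma(v)$, and $w$ is *proper* if it has no conflict. Given lists $L(z)\subset\mathbb R$, an *$L$-weighting* has $w(z)\in L(z)$ for all $z\in V\cup E$.

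The graph is *$(k,k')$-choosable* if a proper $L$-weighting exists whenever vertex lists have size $k$ and edge lists have size $k'$. The *span* of a list $\{p,q\}$ is $|p-q|$. A graph is *nice* if it has no isolated edge.

### Previous results

It is conjectured that every graph is (2,2)-choosable [12, 13] and that every nice graph is (1,3)-choosable [13]. The second conjecture strengthens the List 1-2-3 Conjecture [3], whose non-list version was proved by Keusch [9]. To my knowledge, the best previous results are the following.

- Deng and Qiu [5] proved that two-element lists suffice for every graph when all vertex and edge lists have one common span. This settled the 1-2 Conjecture.
- Every graph is (2,3)-choosable (Wong and Zhu [14]).
- Every nice graph is (1,5)-choosable (Zhu [16], improving Cao's bound (1,17) [4]).
- The (2,2) conjecture holds for special classes, including complete graphs, trees, wheels and subcubic graphs [12, 13, 15].
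- Among dense graphs, large Eulerian graphs with minimum degree at least $0.91|V|$ are (1,3)-choosable (Lu and Zhu [10]).

### New results

The first theorem applies to all graphs and does not require the edge spans to agree.

**Theorem 1.** Let $G$ be any graph, and let $L$ assign a two-element list to every vertex and edge. A proper $L$-weighting exists in each of the following cases.

- **(a)** All vertex spans equal $a$, and $a$ is not an integer combination of the edge spans.
- **(b)** All vertex spans equal $a$, and no edge span is a rational multiple of $a$.
- **(c)** All vertex spans equal $a$, and for every edge $e$, neither $a$ nor $2a$ is a $\{0,\pm1\}$-combination of the spans of the edges adjacent to $e$.
- **(d)** The vertex spans are arbitrary odd integers and the edge spans are arbitrary even integers.

By (c), for any graph and any two-element edge lists, only finitely many common vertex spans can fail. By (a), the vertex list $\{0,\frac12\}$ works with arbitrary two-element integer lists on the edges. Part (a) also extends the Deng–Qiu theorem from one span to two.

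**Corollary 2.** Suppose all vertex lists have span $a$ and all edge lists have span $b$, where $a/b\notin\{2,3,4,\dots\}$. Then every graph has a proper $L$-weighting. In particular, this holds whenever $b\ge a$.

The case $a=b$ is quoted from [5]. Every other case is Theorem 1(a).

Theorem 1 rests on a statement with no hypothesis on spans. Throughout, we fix an orientation of each edge.

**Theorem 3.** Let $H$ be the edge set of a maximum cut of $G$, and let $F=E\setminus H$. Give the edges of $H$ arbitrary two-element lists, and give all other edges and all vertices nonempty lists. For any reals $c_{uv}$, some $L$-weighting satisfies $\sigma(u)-\sigma(v)\ne c_{uv}$ for all $uv\in F$. In particular, the conflicts can always be confined to a bipartite subgraph.

The remaining results concern unrestricted lists. Write $e(A)$ for the number of edges inside $A$, $e(A,B)$ for the number between $A$ and $B$, and $d(U)=e(U,V\setminus U)$.

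**Theorem 4.** Let $k\ge1$ and $k'\ge2$. Suppose that for all disjoint $A,B\subseteq V$, with $U=A\cup B$,
$$e(A,B)\le (k-1)|U|+(k'-1)\bigl(e(A)+e(B)\bigr)+(k'-2)\,d(U).\tag{1}$$
Then $G$ is $(k,k')$-choosable.

**Corollary 5.** Let $\lambda$ be the least adjacency eigenvalue of $G$, and let $\delta$ be its minimum degree.

1. If $\lambda\ge-2(k-1)$, then $G$ is $(k,2)$-choosable. In particular, every line graph is (2,2)-choosable.
2. Every planar graph is (3,2)-choosable.
3. If $\delta\ge\frac34|V|$ or $\lambda\ge-\delta/3$, then $G$ is (1,3)-choosable. In particular, almost all graphs are (1,3)-choosable.

**Theorem 6.** Every nice graph is (1,4)-choosable. Moreover, lists of size 3 suffice outside a set of at most $4|V|$ edges that depends only on the graph.

The full (2,2) and (1,3) conjectures are not proved here. The integer ratios excluded in Corollary 2 are also left open.

### Sources of the methods

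We use the inner-product form of the polynomial method developed by Cao [4] and Zhu [16]. Lu and Zhu [10] observed that it suffices to place the graph polynomial in a certain linear space, and did so by packing paths. We use instead the exact description of that space from zonotopal algebra [2, 8, 11]. Separating the sides of a maximum cut by residues is an idea of Keusch [9].

The proof of Theorem 6 uses doubled paths and private neighbours as in [4, 16], and a form of the elimination argument of [14]. Its main new ingredients are identity (2) and a pairing along depth-first search trees.

## 2. Two algebraic lemmas

Take variables $y_v$ for $v\in V$, and put $\ell_v=y_v$ and $\ell_{uv}=y_u+y_v$. For $\mu:V\cup E\to\mathbb Z_{\ge0}$ and $F\subseteq E$, define
$$\mathcal P(\mu)=\operatorname{span}\Bigl\{\prod_z\ell_z^{\kappa(z)}:0\le\kappa\le\mu\Bigr\},\qquad P_F=\prod_{uv\in F}(y_u-y_v).$$
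On $\mathbb R[y]$ we use the inner product $\langle f,g\rangle=(g(\partial)f)(0)$. Distinct monomials are orthogonal, and $\langle y^\alpha,y^\alpha\rangle=\alpha!>0$.

**Lemma 7** (compare [4, 16]). Suppose that $\langle P_FR,Q\rangle\ne0$ for some polynomial $R$ and some $Q\in\mathcal P(\mu)$. If $|L(z)|>\mu(z)$ for all $z$, then for any reals $c_{uv}$ some $L$-weighting has $\sigma(u)-\sigma(v)\ne c_{uv}$ for all $uv\in F$.

*Proof.* Put $s_v(x)=x_v+\sum_{e\ni v}x_e$. By the chain rule, applying $\partial/\partial x_z$ to $f(s(x))$ amounts to applying $\ell_z(\partial)$ to $f$. Hence the coefficient of $x^\kappa$ in $f(s(x))$ is
$$\frac1{\kappa!}\Bigl\langle f,\prod_z\ell_z^{\kappa(z)}\Bigr\rangle .$$
So $P_F(s(x))R(s(x))$ contains a monomial $x^\kappa$ with $\kappa\le\mu$. Therefore $P_F(s(x))$ contains a monomial $x^{\kappa'}$ with $\kappa'\le\kappa\le\mu$. This is a monomial of top degree in $\prod_{uv\in F}(s_u-s_v-c_{uv})$. By the Combinatorial Nullstellensatz [1], that product is nonzero at some point of $\prod_zL(z)$. ∎

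For a polynomial $Q$ on a real vector space and a vector $h$, let $\deg_hQ$ be the degree in $t$ of $Q(y+th)$, with $y$ indeterminate. This degree is additive over products. The next lemma is known [2, 8, 11], and we include its short proof.

**Lemma 8.** Let $w_1,\dots,w_N$ be linear forms on a finite-dimensional real space, and let $\rho(h)=|\{j:w_j(h)\ne0\}|$. If $\deg_hQ\le\rho(h)$ for all $h$, then $Q$ is a linear combination of the products $\prod_{j\in I}w_j$, where $I\subseteq\{1,\dots,N\}$.

*Proof.* Use induction on $N$. If $N=0$, then $Q$ is constant. If $w_N=0$, discard it.

Otherwise, apply the induction hypothesis to the restrictions of $Q,w_1,\dots,w_{N-1}$ to $\ker w_N$. This gives a combination $Q_0$ of subproducts of $w_1,\dots,w_{N-1}$ that agrees with $Q$ on $\ker w_N$. Thus $Q-Q_0=w_NQ_1$ for some polynomial $Q_1$.

Both $Q$ and $Q_0$ have $\deg_h\le\rho(h)$. Hence
$$\deg_hQ_1\le\rho(h)-\deg_hw_N=|\{j<N:w_j(h)\ne0\}|.$$
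Now apply the induction hypothesis to $Q_1$. ∎

Since $\langle P_F,P_F\rangle>0$, the two lemmas give the following criterion.

**Proposition 9.** Suppose that for every $h\in\mathbb R^V$,
$$|\{uv\in F:h_u\ne h_v\}|\le\sum_{z:\ \ell_z(h)\ne0}\mu(z).$$
Then $P_F\in\mathcal P(\mu)$, and the conclusion of Lemma 7 holds.

## 3. Two-element lists on arbitrary graphs

### Proof of Theorem 3

Let $(X,Y)$ be the maximum cut. Put $\mu=1$ on $H$ and $\mu=0$ elsewhere.

Given $h\in\mathbb R^V$, let $g=h$ on $X$ and $g=-h$ on $Y$. For $uv\in F$, we have $h_u\ne h_v$ exactly when $g_u\ne g_v$. For $uv\in H$, we have $h_u+h_v\ne0$ exactly when $g_u\ne g_v$.

For every $S\subseteq V$, at most as many edges of $F$ as of $H$ leave $S$. Otherwise, moving every vertex of $S$ to the other side would enlarge the cut. Summing over the level sets $S$ of $g$ and dividing by two gives
$$|\{uv\in F:g_u\ne g_v\}|\le|\{uv\in H:g_u\ne g_v\}|.$$
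Proposition 9 applies. ∎

### Proof of Theorem 1

Write $L(z)=\{b_z,b_z+a_z\}$ with $a_z>0$. Let $(X,Y)$ be a maximum cut, with $H$ and $F$ as above. For a choice of edge weights, put $r(v)=b_v+\sum_{e\ni v}w(e)$. The two possible values of $\sigma(v)$ are then $r(v)$ and $r(v)+a_v$.

In each case we use a map $\chi:\mathbb R\to\{0,1\}$ such that $\chi(t+a_v)\ne\chi(t)$ for all $t$ and $v$. Given the edge weights, exactly one choice of vertex weights makes $\chi(\sigma(v))=0$ on $X$ and $\chi(\sigma(v))=1$ on $Y$. Call it the *canonical* choice. It leaves no conflict in $H$, so it remains to choose edge weights for which it leaves none in $F$.

**Case (c).** Take $\chi(t)=\lfloor t/a\rfloor\bmod2$. A conflict on $uv$ requires $r(u)-r(v)\in\{-a,0,a\}$.

Any two attainable values of $r(u)-r(v)$ differ by a $\{0,\pm1\}$-combination of the spans of edges adjacent to $uv$. So at most one of $-a,0,a$ is attainable. Let $c_{uv}$ be that value, or $0$ if there is none. Theorem 3, with vertex lists $\{b_v\}$, gives edge weights with $r(u)-r(v)\ne c_{uv}$ for all $uv\in F$. Hence $F$ has no conflict.

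**Case (b).** Use the same $\chi$. On the $\mathbb Q$-span of all list entries, choose a real-valued $\mathbb Q$-linear map $f$ with kernel $\mathbb Qa$. Each $f(L(e))$ has two elements, and each $f(L(v))$ has one.

Apply Theorem 3 to these lists with all $c_{uv}=0$, and lift the edge weights back to $L$. For every choice of vertex weights, $f(\sigma(u))\ne f(\sigma(v))$ for all $uv\in F$.

**Cases (a) and (d).** In case (a), let $\Lambda$ be the additive group generated by the edge spans. If $2a\notin\Lambda$, then case (c) applies, so assume $2a\in\Lambda$. In case (d), put $\Lambda=2\mathbb Z$ and $a=1$.

In both cases, all edge spans lie in $\Lambda$ and all vertex spans lie in $a+\Lambda$. Translation by $a$ is an involution of $\mathbb R/\Lambda$ without fixed points. We may therefore choose $\chi$ to be constant on cosets of $\Lambda$ and to take different values on cosets exchanged by this involution.

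The coset of $r(v)$ does not depend on the edge weights, so neither do the canonical vertex weights. Fix those vertex weights and apply Theorem 3 with all $c_{uv}=0$. ∎

## 4. A criterion for unrestricted lists

### Proof of Theorem 4

We check the hypothesis of Proposition 9 for $F=E$, with $\mu=k-1$ on $V$ and $\mu=k'-1$ on $E$. For $h=\mathbf 1_A-\mathbf 1_B$ it reads
$$e(A,B)+d(U)\le(k-1)|U|+(k'-1)\bigl(e(A)+e(B)+d(U)\bigr),$$
which is (1).

Now let $h$ be arbitrary. For each positive value $t$ among the numbers $|h_v|$, choose $\xi(t)\in\{0,1,-1\}$ uniformly and independently. Put $\xi(-t)=-\xi(t)$, $\xi(0)=0$ and $h'_v=\xi(h_v)$.

Consider a form $y_v$ or $y_u\pm y_v$. If it vanishes at $h$, it vanishes at $h'$. Otherwise its value at $h'$ is $\pm\xi(t)$, $\pm2\xi(t)$, or $\pm\xi(t)\pm\xi(t')$ with $t\ne t'$. Each of these is nonzero with probability exactly $2/3$. Taking expectations in the inequality for $h'$ therefore gives the inequality for $h$. ∎

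### Proof of Corollary 5

Evaluating the adjacency quadratic form at $\mathbf 1_A-\mathbf 1_B$ gives
$$e(A,B)\le e(A)+e(B)-\tfrac{\lambda}{2}|U|.$$
This proves part 1, since line graphs have $\lambda\ge-2$. Part 2 holds because a bipartite planar graph on $U$ has at most $2|U|$ edges.

For part 3, put
$$D=\sum_{v\in U}d(v)=2e(A)+2e(B)+2e(A,B)+d(U).$$
For $(k,k')=(1,3)$, condition (1) says that $3e(A,B)\le D$.

If $\delta\ge\frac34|V|$, then $3e(A,B)\le\frac34|U|^2\le D$. If $\lambda\ge-\delta/3$, then
$$4e(A,B)\le 2e(A,B)+2e(A)+2e(B)+\tfrac{\delta}{3}|U|\le\tfrac43D.$$
Finally, with probability tending to 1, the random graph $G(n,\frac12)$ has $\delta=(\frac12-o(1))n$ and, by [7], $|\lambda|=O(\sqrt n)$. ∎

By Friedman's theorem [6], a random $d$-regular graph has $\lambda\ge-2\sqrt{d-1}-o(1)$ with probability tending to 1. So part 3 also covers random $d$-regular graphs for every fixed $d\ge35$.

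## 5. Every nice graph is (1,4)-choosable

We may assume that $G$ is connected and has at least three vertices.

For a trail $W$ of length $k$ from $p$ to $q$, define
$$[W]=y_p-(-1)^ky_q.$$
This is the alternating sum of the forms $\ell_e$ along $W$, and we say that it *uses* each edge of $W$ once. A product of such forms that uses each edge $e$ at most $\mu(e)$ times lies in $\mathcal P(\mu)$, with $\mu=0$ on $V$. We construct a product that uses every edge at most three times and satisfies the hypothesis of Lemma 7.

### 5.1 An independent set

Let $J$ be a maximum independent set. Every vertex $u\notin J$ has a neighbour in $J$. Call $u$ *private* if it has exactly one, denoted $j(u)$, and *shared* otherwise.

The private vertices with the same $j(u)$ form a *class*. Each class is a clique, since two nonadjacent members could replace their common neighbour in $J$. A component of $G-J$ is *pure* if all its vertices are private.

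**Lemma 10.** We can choose $J$ so that there is at most one pure component, and no pure component is a single vertex.

*Proof.* Let $K$ be pure, let $i\in K$, and let $j=j(i)$. The *swap* at $i$ produces the maximum independent set $J'=J-j+i$. Let $K'$ be the component of $G-J'$ containing $j$.

Every other component of $G-J'$ has no neighbour of $j$ and is of one of two kinds.

- It is a component of $K-i$. Then it contains a neighbour of $i$, which is shared with respect to $J'$. So it is not pure.
- It is a component of $G-J$ other than $K$. Then its purity is unchanged.

A pure component of $G-J$ other than $K$ has no neighbour of $j$, because the class of $i$ lies in $K$. Thus the pure components after the swap are the old ones other than $K$, and possibly $K'$.

Choose $J$ with the fewest pure components. Suppose there are at least two. Subject to the first choice, minimise the least distance in $G$ between two of them, say $K$ and $K_2$. A shortest path from $K$ to $K_2$ starts with an edge $i\,j(i)$. After the swap at $i$, the component $K'$ is pure by minimality, and it is closer to $K_2$. This is a contradiction.

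If the only pure component is $\{i\}$, then $i$ is a leaf of $G$. Swap at $i$. Since $G\ne K_2$, the vertex $j(i)$ has another neighbour, so $|K'|\ge2$. ∎

Fix such a set $J$.

### 5.2 Trees and a pairing

**Lemma 11.** Let $K$ be a connected graph, and let $T\subsetneq V(K)$ have odd size. There is an edge $ri$ with $r\notin T$ and $i\in T$ such that the component of $K-r$ containing $i$ has an odd number of vertices of $T$.

*Proof.* Use induction on $|V(K)|$. Suppose that, for some $r'\notin T$, a component $C$ of $K-r'$ has $|C\cap T|$ even. Apply induction to $K-C$. Restoring $C$ does not change the relevant parity. If there is no such pair $r',C$, then any edge between $T$ and its complement works. ∎

For each component $K$ of $G-J$, choose a root $r$ and a set $Z$ of private vertices as follows.

- **Type 0:** $K$ has an even number of private vertices. Choose any root, and let $Z$ consist of all private vertices of $K$.
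- **Type 1:** the number is odd and $K$ is not pure. Choose $ri$ by Lemma 11, with $T$ the set of private vertices. Let $Z=T\setminus\{i\}$.
- **Type 2:** the number is odd and $K$ is pure. Choose any root $r$, and let $Z=V(K)\setminus\{r\}$.

In every case $|Z|$ is even. At most one component has type 2.

Take a depth-first search tree of $K$ from $r$. In type 1, start with the edge $ri$. Whenever the search first meets a class, let it visit the rest of that class consecutively. This is possible because classes are cliques. In type 2, let $i$ be a child of $r$, which exists by Lemma 10.

Every edge of $K$ joins a vertex to one of its ancestors. The intersection of any class with $Z$ is a downward path in the tree, or is empty.

**Lemma 12.** The vertices of $Z$ can be paired by edge-disjoint tree paths so that any two paired vertices in the same class are adjacent in the tree. In type 1, none of these paths uses $ri$.

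*Proof.* Put a token on each vertex of $Z$, and process the tree from the leaves upward. At a vertex $u$, if both its own token and the own token of a child in the same class are present, pair these first. Pair the other tokens at $u$ arbitrarily, and pass the leftover token, if there is one, to the parent.

At most one token crosses each edge. One does so exactly when the subtree below that edge contains an odd number of vertices of $Z$. So all tokens are paired, and the paths are edge-disjoint.

In type 1, the subtree at $i$ is the component of $K-r$ containing $i$. It contains an even number of vertices of $Z$, so $ri$ is unused.

Finally, suppose two tokens from one class are paired. The lower token must have left its own vertex. By our rule, it was then paired with the token of its parent. ∎

### 5.3 The variables of $J$

We define a Laurent polynomial $\Phi$ in the variables $y_j$, $j\in J$, as the product of the factors below. Identities involving absolute values refer to the torus on which all $|y_j|=1$.

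**(A) Paired vertices.** For each pair $u,u'$ from Lemma 12, extend its tree path by the edges $u\,j(u)$ and $u'j(u')$ to a trail $W$. Then $[W]=y_{j(u)}\pm y_{j(u')}$. This form is nonzero, because if $j(u)=j(u')$ then $W$ is a triangle and the sign is $+$. With the appropriate sign, take the factor
$$\pm\frac{[W]^2}{y_{j(u)}\,y_{j(u')}}=\bigl|[W]\bigr|^2 .$$

**(B) Shared vertices.** The *legs* of a shared vertex $u$ are its edges to $J$. If $u$ is the root $r$ of a type 1 component, the path $r,i,j(i)$ is one more leg.

A leg from $u$ to $j$ has form $y_u+\eta$, where $\eta=y_j$ for a leg of length one and $\eta=-y_j$ for a leg of length two. The forms $\eta$ at $u$ are pairwise distinct. The difference of two of them is, up to sign, the form of the trail made of the two legs.

There are at least two legs at $u$. Split them into blocks of size two and at most one block of size three. For a block of size two, take the factor
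$$-\frac{(\eta_1-\eta_2)^2}{\eta_1\eta_2}=|\eta_1-\eta_2|^2 .$$
For a block of size three, put $\Delta=(\eta_1-\eta_2)(\eta_2-\eta_3)(\eta_3-\eta_1)$. With indices modulo 3, take the factor
$$\sum_{p=1}^3\frac{\Delta\,(\eta_{p+1}-\eta_{p+2})}{\eta_1\eta_2\eta_3\,\eta_p}=-\frac{\Delta^2}{(\eta_1\eta_2\eta_3)^2}=|\Delta|^2.\tag{2}$$
The first equality follows from $\sum_p\eta_{p+1}\eta_{p+2}(\eta_{p+1}-\eta_{p+2})=-\Delta$.

Although $\Delta^2$ uses each leg four times, the $p$-th numerator on the left of (2) uses leg $p$ twice and the other two legs three times.

**(C) The type 2 component.** If it exists, let $W$ be the trail $j(r),r,i,j(i)$, and take the factor
$$\frac{[W]}{y_{j(r)}}=1+\frac{y_{j(i)}}{y_{j(r)}}.$$
Its real part on the torus is $\frac12\bigl|[W]\bigr|^2$.

There is at most one factor (C). Hence, on the torus, $\operatorname{Re}\Phi$ is a positive multiple of the squared modulus of a nonzero polynomial. Its mean is positive, so $\Phi$ has a nonzero constant term.

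Expand the sums on the left of (2). Some choice of one summand from each gives a product $S/y^\beta$ with nonzero constant term. Here $S$ is, up to sign, the product of the chosen numerators. It is a product of linear forms in the variables of $J$, so
$$S\text{ is homogeneous of degree }|\beta|,\qquad\langle y^\beta,S\rangle\ne0.\tag{3}$$

Every edge $uj$ with $j\in J$ contributes its own factor $y_j$ to the denominator. This happens in (A) if $u\in Z$, in (B) if $u$ is shared or is the vertex $i$ of a type 1 component, and in (C) if $u$ is the type 2 root. Therefore
$$\beta_j\ge d(j)\qquad\text{for all }j\in J.\tag{4}$$
Note also that every shared vertex has a leg that $S$ uses only twice.

### 5.4 The other variables

Order $V\setminus J$ so that each vertex precedes its ancestors. For a non-root vertex $u$, let $v_1<\dots<v_t$ be its later neighbours in $G-J$. They are ancestors of $u$, and $v_1$ is its parent.

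Suppose first that $u$ is not the vertex $i$ of a type 1 or type 2 component. Then $u$ has an edge to $J$ that $S$ uses only twice. Call its other end $v_{t+1}$, and put
$$Q_u=\prod_{p=1}^t\,(y_{v_p}-y_{v_{p+1}}).$$
The $p$-th factor is the form of the path $v_p,u,v_{p+1}$. So $Q_u$ uses $uv_1$ and $uv_{t+1}$ once each, and every other edge $uv_p$ twice.

For the exceptional vertex $i$, the only later neighbour is $r$. In type 1, let $Q_i$ be the form of a leg at $r$ that $S$ uses only twice. In type 2, let $Q_i=y_r+y_{j(r)}$. In both cases, $Q_i=y_r\pm y_j$ for some $j\in J$.

Put $Q=S\prod_uQ_u$, with the product over all non-root vertices of $G-J$. We count how often $Q$ uses each edge.

- A non-tree edge of $G-J$ is used twice, by the factor $Q_u$ of its earlier end.
- A tree edge other than an exceptional edge $ri$ is used at most twice in (A) and once by a factor $Q_u$.
- In type 1, the edges $ri$ and $i\,j(i)$ are used only as parts of a leg. Every leg is used at most three times in total, since the factors $Q_u$ add one use only to a leg that $S$ uses twice.
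- In type 2, the edges $ri$ and $i\,j(i)$ are used at most twice in (A) and once in (C). The edge $r\,j(r)$ is used once in (C) and once by $Q_i$.
- Every other edge from a private vertex $u$ to $J$ is used twice in (A) and once by $Q_u$.

Thus every edge is used at most three times. Each vertex outside $J$ accounts for at most four edges that are used three times: the edge to its parent and at most three edges to $J$.

Hence $Q\in\mathcal P(\mu)$, where $\mu=0$ on $V$, $\mu\le3$ on $E$, and $\mu\le2$ outside a set of at most $4|V|$ edges.

### 5.5 The inner product

Let $Q^0$ be obtained from $\prod_uQ_u$ by setting $y_j=0$ for all $j\in J$. Let $P^0=P_{E(G-J)}$. For $v\notin J$, let $\alpha_v$ be the number of earlier neighbours of $v$ in $G-J$.

Order monomials lexicographically, with later vertices more significant. The largest monomial of $P^0$ is $y^\alpha$. After the substitution, the smallest monomial of $Q_u$ is $y_{v_1}\cdots y_{v_t}$, so the smallest monomial of $Q^0$ is also $y^\alpha$. It is therefore their only common monomial, and
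$$\langle P^0,Q^0\rangle\ne0.\tag{5}$$

By (4), $R=\prod_{j\in J}y_j^{\beta_j-d(j)}$ is a polynomial. Grade polynomials by total degree in the variables of $J$.

Since $J$ is independent, every term of $P_ER$ has degree at most $|\beta|$ in this grading, and the part of degree $|\beta|$ is $\pm y^\beta P^0$. Every term of $Q$ has degree at least $|\beta|$, and the part of degree $|\beta|$ is $SQ^0$. By (3) and (5),
$$\langle P_ER,Q\rangle=\pm\langle y^\beta,S\rangle\,\langle P^0,Q^0\rangle\ne0.$$
Lemma 7, with $F=E$ and all $c_{uv}=0$, proves Theorem 6. ∎
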